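# The size of the spherical vector on the crown domain

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X=G/K$ be a Riemannian symmetric space of the noncompact type, and let $v_K$ be the unit spherical vector in a unitary principal series $\pi_\lambda$, $\lambda\in\mathfrak a^*$. The orbit map $gK\mapsto\pi_\lambda(g)v_K$ continues holomorphically to the crown domain $\Xi$. We determine $\|\pi_\lambda(z)v_K\|$ for all $z\in\Xi$ and all $\lambda\in\mathfrak a^*$, up to a factor that depends only on $G$.

Krötz and Opdam [KO] studied this norm along rays ending in the distinguished boundary of $\Xi$. They obtained two estimates which do not match.

- Their lower bound [KO, Theorem 6.3] is uniform in $\lambda$, but it does not detect the blow-up at the boundary.
- Their upper bound [KO, Theorem 7.2] holds for fixed $\lambda$. Its exponents are shown to be attained in rank one, for complex groups, and for generic real multiplicities.

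Simon [S] later proved polynomial upper bounds, with unspecified exponents, for all $K$-finite vectors.

Our Theorem 2.1 is two-sided. It allows any approach to the boundary and any degeneration of $\lambda$, and it includes all logarithmic factors. It identifies the exponents of [KO] as volume growth exponents of stabilizers of boundary points. It also exhibits a logarithm for two families of groups where [KO, Table 4] lists none.

We do not use differential equations. In Section 4 we write the norm as an orbital integral and compare it with a flat model, introduced in Section 3. The Appendix estimates the model by induction on the rank, using a symmetry between its two variables.

Several ideas have precedents. The algebras attached to boundary points come from [KO]. Duistermaat [D] compared the real Iwasawa projection with its linearization. The volumes of norm balls are treated in [GW] and [M]. Descent to Levi subgroups is used for the oscillatory problem on $X$ in [BMMP] and [LZ]. The compact case of our flat estimate is known for type $A$ [GS], and its upper half is known for fixed regular spectral parameter [L].

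## 2. The complex crown and the main estimate

### 2.1. Holomorphic extension of spherical functions

We may assume that $\mathfrak g$ is simple and that $G$ lies in a simply connected $G_{\mathbb C}$. Let $\theta$ be the Cartan involution, $G=NAK$ the Iwasawa decomposition, and $o$ the base point of $X_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$. The Killing form $\langle\,,\rangle$ identifies $\mathfrak a^*$ with $\mathfrak a$, and $|\xi|^2=-\langle\xi,\theta\xi\rangle$.

Let $\Sigma^+$ be the positive restricted roots, with multiplicities $m_\alpha$, simple roots $\alpha_i$ and highest root $\beta$. Let $\omega_i$ be the basis dual to the $\alpha_i$, and $\varpi=\sum\omega_i$. Put
$$\mathcal A=\{Y\in\mathfrak a:0\le\alpha(Y)<\pi\ \ \forall\alpha\in\Sigma^+\},\qquad z_Y=\exp(iY/2).o .$$
Then $\Xi=\bigcup_{Y\in\mathcal A}G.z_Y$.

We use the following facts from [KS] and [GK]; see [KO, §5]. One has $\Xi\subset N_{\mathbb C}A_{\mathbb C}.o$, and the middle projection $a$ has a holomorphic logarithm on $\Xi$. The function $u=2\operatorname{Im}\log a$ maps $G.z_Y$ into the convex hull of $W.Y$. Finally, with $|a|=\exp\operatorname{Re}\log a$, we have for $z\in G.z_Y$
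$$\Phi_\lambda(Y):=\|\pi_\lambda(z)v_K\|^2=\phi_\lambda(\exp(iY).o)=\int_K|a(k.z_Y)|^{2\rho}e^{\langle\lambda,u(k.z_Y)\rangle}\,dk. \tag{2.1}$$
This fixes our sign convention for $\lambda$. Since $\Phi_{w\lambda}=\Phi_\lambda$, we take $\lambda$ dominant.

### 2.2. Blocks

Suppose for the moment that $Z\in\mathfrak a$ is nonzero and that $\alpha(Z)\in\{0,1\}$ for all $\alpha\in\Sigma^+$. Let $\mathfrak h$ be the fixed algebra of $\tau=e^{i\pi\operatorname{ad}Z}\theta$, and $H$ the corresponding group.

A maximal abelian subspace of $\mathfrak h\cap\mathfrak p$ has a basis $y_i=E_i-\theta E_i$, coming from $\mathfrak{sl}_2$-triples for strongly orthogonal long roots with $\alpha(Z)=1$ [HO]. The function $D(h)=\langle Z,h.Z-Z\rangle$ is bi-invariant under $H\cap K$, and $D(\exp\sum t_iy_i)=c\sum(\cosh2t_i-1)$.

Put $\rho_i=\rho_{\mathfrak h}(y_i)$. In polar coordinates, the volume of $\{D\le e^\ell\}$ is comparable to the integral of $e^{2\rho_{\mathfrak h}}$ over the dominant part of the cube $|t_i|\le\frac12(\ell+1)$. The cube is invariant under the Weyl group of $\mathfrak h$, so the face on which $\rho_{\mathfrak h}$ is maximal is dominant. Hence, for $\ell\ge0$,
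$$\operatorname{vol}\{D\le e^\ell\}\asymp b(\ell):=e^{\sigma\ell}(1+\ell)^d,\qquad\sigma=\sum|\rho_i|,\quad d=\#\{i:\rho_i=0\}. \tag{2.2}$$

The root data of $\mathfrak h$ give the following values. Here $m$ and $m'$ are the multiplicities of the long and short roots, and $d$ is always $0$ or $1$.

| $\Sigma,\ Z$ | $\rho_i$ | $\sigma$ | $d=1$ iff |
|---|---|---|---|
| $A_{p+q-1},\ \omega_p$ $(p\le q)$ | $\frac m2(p+q+2-2i)-1$, $i\le p$ | $p(\frac m2(q+1)-1)$ | $m=1,\ p=q$ |
| $B_l,\ \omega_1$ | $(l-1)m+\frac{m'}2-1,\ \frac{m'}2$ | $(l-1)m+m'-1$ | never |
| $C_l,\ \omega_l$ $(m=1)$ | $\frac{m'}2(l+1-2i)$, $i\le l$ | $m'\lfloor l^2/4\rfloor$ | $l$ odd |
| $C_l,\ \omega_l$ $(m>1)$ | $\frac{m'}2(l+1-i)$, $i\le l$ | $m'l(l+1)/4$ | never |
| $D_l,\ \omega_1$ | $(l-1)m-1,\ m-1$ | $lm-2$ | $m=1$ |
| $D_l,\ \omega_l$ | $m(l+1-2i)-1$, $i\le l/2$ | $\lfloor\frac l2\rfloor(\lceil\frac l2\rceil m-1)$ | $m=1$, $l$ even |
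| $E_6,\ \omega_1$ | $6m-1,\ 3m-1$ | $9m-2$ | never |
| $E_7,\ \omega_7$ | $9m-1,\ 5m-1,\ m-1$ | $15m-3$ | $m=1$ |

*Table 1*

Note that $\sigma>0$ in rank at least two, and that $d=1$ forces $m=1$.

Return to an arbitrary $\mathfrak g$. A nonempty set $\Delta\subset\Sigma^+$ is a *block* if the spaces $\mathfrak g^{\pm\alpha}$, $\alpha\in\Delta$, generate a simple $3$-graded Lie algebra whose part of degree one is $\bigoplus_{\alpha\in\Delta}\mathfrak g^\alpha$. We write $\sigma_\Delta,d_\Delta,b_\Delta$ for the data (2.2) of this algebra.

### 2.3. The main estimate

For $Y\in\mathcal A$, dominant $\lambda$ and $t>0$, set
$$\Delta(t)=\Big\{\alpha\in\Sigma^+:\ \pi-\alpha(Y)\le t\le\frac1{1+\alpha(\lambda)}\Big\},\qquad\ell_\Delta=\int_{\{t:\,\Delta(t)=\Delta\}}\frac{dt}t .$$

**Theorem 2.1.** *For all $Y\in\mathcal A$, all $z\in G.z_Y$ and all dominant $\lambda$,*
$$\|\pi_\lambda(z)v_K\|^2\asymp e^{\langle\lambda,Y\rangle}\prod_{\alpha\in\Sigma^+}\big(1+\alpha(\lambda)\sin\alpha(Y)\big)^{-m_\alpha/2}\prod_{\text{blocks }\Delta}e^{\sigma_\Delta\ell_\Delta}(1+\ell_\Delta)^{d_\Delta}.$$
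*The implied constants depend only on $G$.*

**Example.** Let $G=\mathrm{Sp}(2,\mathbb R)$ and fix $\lambda$. If the two positive long roots take the values $\pi-\epsilon_1$ and $\pi-\epsilon_2$ at $Y$, with $\epsilon_1\le\epsilon_2\le1$, then $\Phi_\lambda(Y)\asymp\epsilon_2^{-1}(1+\log(\epsilon_2/\epsilon_1))$.

For $Y_0\in\overline{\mathcal A}$, let $\mathfrak g_0$ be the centralizer of $\exp(2iY_0)$ in $\mathfrak g$. Its roots are $\Sigma_0=\{\alpha:\alpha(Y_0)\in\pi\mathbb Z\}$. Restricting the theorem to a ray gives:

**Corollary 2.2.** *Let $\beta(Y_0)=\pi$, $\Delta=\{\alpha:\alpha(Y_0)=\pi\}$ and $0<\epsilon<\frac12$. For every fixed real $\lambda$,*
$$\Phi_\lambda((1-\epsilon)Y_0)\asymp\epsilon^{-\sigma_\Delta}|\log\epsilon|^{d_\Delta}.$$
*If $\alpha_i(\lambda)\asymp\Lambda\ge1$ for all $i$, then, uniformly in $\epsilon$ and $\Lambda$,*
$$\Phi_\lambda((1-\epsilon)Y_0)\asymp\frac{e^{(1-\epsilon)\langle\lambda,Y_0\rangle}\;b_\Delta\big(\log_+\frac1{\Lambda\epsilon}\big)}{\Lambda^{(\dim\mathfrak g-\dim\mathfrak g_0)/4}\,(1+\Lambda\epsilon)^{\frac12\sum_{\alpha\in\Delta}m_\alpha}} .$$

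## 3. A flat model

In this section and in the Appendix, $\mathfrak g$ is reductive and $Z\in\mathfrak a$ satisfies $\alpha(Z)\in\{0,1\}$ on $\Sigma^+$. We require that $\operatorname{ad}Z$ be nonzero on at most one simple ideal. This class of pairs is stable under passage to standard Levi subalgebras.

Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be the eigenspace decomposition for $\tau$. Write $\Sigma_c^+$ and $\Sigma_n$ for the positive roots with $\alpha(Z)=0$ and $\alpha(Z)=1$, called compact and noncompact. Let $W_c$ be the Weyl group of the compact roots. Define
$$\mathcal C^\pm=\{x\in\mathfrak a:\ \alpha(x)\ge0\text{ on }\Sigma_c^+,\ \ \pm\alpha(x)>0\text{ on }\Sigma_n\}.$$
For $x\in\mathcal C^-$, $\lambda\in\mathcal C^+$ and $\xi\in H.x$, put $f_\lambda(\xi)=\langle\lambda,x-\xi\rangle$ and
$$I(x,\lambda)=\int_He^{-f_\lambda(h.x)}\,dh .$$

Replacing $Z$ by $-Z$ and $\Sigma^+$ by $\Sigma_c^+\cup-\Sigma_n$ interchanges $\mathcal C^+$ and $\mathcal C^-$. Since $I$ is symmetric in its arguments, every statement about it has a *mirror image*.

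Let $\ell_\Delta(x,\lambda)$ be the $dt/t$-measure of the set of $t>0$ for which
$$\{\alpha\in\Sigma_n:|\alpha(x)|\le t\le1/\alpha(\lambda)\}=\Delta .$$
Define
$$\mathcal M(x,\lambda)=\prod_{\alpha\in\Sigma^+}\big(1+|\alpha(x)|\alpha(\lambda)\big)^{-m_\alpha/2}\prod_{\text{blocks }\Delta}b_\Delta(\ell_\Delta(x,\lambda)).$$
This expression is also mirror symmetric. It changes by a bounded factor if the numbers $|\alpha(x)|$ and $\alpha(\lambda)$ do.

**Theorem 3.1.** *$I(x,\lambda)\asymp\mathcal M(x,\lambda)$ on $\mathcal C^-\times\mathcal C^+$.*

The proof is given in the Appendix. Here we record some inequalities.

The linear convexity theorems of Kostant and of Paneitz and Ólafsson [HO, §4.3] say that the projection of $H.x$ to $\mathfrak a$ lies in $\operatorname{co}(W_c.x)-\sum_{\alpha\in\Sigma_n}\mathbb R_{\geq0}\alpha$. Thus
$$f_\lambda(\xi)\ge0\qquad(x\in\overline{\mathcal C^-},\ \lambda\in\overline{\mathcal C^+},\ \xi\in H.x). \tag{3.1}$$

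Suppose that $\mathfrak g$ is simple and $Z\ne0$. Then $\langle Z,x\rangle\le-c|x|$ on $\overline{\mathcal C^-}$, because $-Z$ and $x$ lie in one chamber of an irreducible root system. By (3.1), $\langle Z',\xi\rangle\le0$ for all $Z'\in\mathfrak a$ near $Z$. The $H$-conjugates of these $Z'$ fill a neighborhood of $Z$ in $\mathfrak q$. Therefore
$$|\xi|\le C|\langle Z,\xi\rangle|,\qquad\text{and for general }\mathfrak g,\qquad|\xi|\le C\big(|x|+f_Z(\xi)\big). \tag{3.2}$$

For $x\in\mathcal C^-$ the orbit $H.x$ is closed and the stabilizer lies in $K$. For $\lambda\in\mathcal C^+$ we have $f_\lambda\ge c_\lambda f_Z$ by (3.1). So $h\mapsto f_\lambda(h.x)$ is proper on $H$.

Now fix $\omega\in\overline{\mathcal C^+}$ with centralizer $\mathfrak l$, and let $\xi^\perp$ be the component of $\xi$ orthogonal to $\mathfrak l$. The map $\operatorname{ad}\omega$ carries $\mathfrak h\cap\mathfrak l^\perp$ onto $\mathfrak q\cap\mathfrak l^\perp$. If $\xi^\perp\neq0$, there is thus a unit vector $V\in\mathfrak h\cap\mathfrak l^\perp$ with
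$$\langle\omega,[V,\xi]\rangle\ge c|\xi^\perp|. \tag{3.3}$$
Apply (3.1) to $\exp(sV).\xi$, with $s$ a small multiple of $|\xi^\perp|/|\xi|$. Taylor's formula gives
$$|\xi^\perp|^2\le C|\xi|\,f_\omega(\xi). \tag{3.4}$$

## 4. Two-sided bounds for holomorphically extended orbit maps

We now prove Theorem 2.1. Since $u$ is bounded, replacing $\lambda$ by $\lambda+\Lambda_0\varpi$, with $\Lambda_0$ fixed, changes both sides by bounded factors. So we may assume that $\alpha_i(\lambda)\ge\Lambda_0$ for all $i$, where $\Lambda_0$ is a large constant. By compactness it suffices to treat $Y$ near a given $Y_0\in\overline{\mathcal A}$.

### 4.1. Concentration

Let $\mathbf p$ be the probability measure on $K.z_Y$ obtained by normalizing the integrand of (2.1). For a Borel set $B\subset X_{\mathbb C}$ put
$$\nu(B)=\int_G\big(1_B\,|a|^{2\rho}e^{\langle\lambda,u\rangle}\big)(g.z_Y)\,dg,\qquad F_B(w)=\int_{N\times A}1_B(n'a'.w)\,dn'\,da' .$$
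The function $F_B$ is $NA$-invariant. The Iwasawa integration formula gives
$$\nu(B)=\Phi_\lambda(Y)\int F_B\,d\mathbf p. \tag{4.1}$$

Write $w\in\Xi$ as $na.o$, with $n=n_0\exp(iU)$, $n_0\in N$ and $U\in\mathfrak n$. Then $U^\circ=\operatorname{Ad}(|a|^{-1})U$ and $u$ are $NA$-invariant. For $V\in\mathfrak g_{\mathbb C}$ and $V'=\operatorname{Ad}(n^{-1})V$, the curve $\exp(sV).w$ satisfies
$$n^{-1}\dot n=V'_{\mathfrak n}-\operatorname{Ad}(a^2)\theta V'_{\bar{\mathfrak n}},\qquad a^{-1}\dot a=V'_{\mathfrak a}. \tag{4.2}$$

**Lemma 4.1.** *For $\delta>0$ there are $c,C>0$, independent of $Y$, $\lambda$ and $\Lambda_0$, such that*
$$\mathbf p\{|U^\circ|\ge\delta\ \text{ or }\ \min_i\alpha_i(u)\le-\delta\}\le Ce^{-c\Lambda_0}.$$

*Proof.* The distribution of $u$ under $|a|^{2\rho}dk$ is $W$-invariant, because its Laplace transform is. Where $\alpha_i(u)\le-\delta$, the reflection in $\alpha_i$ raises $\langle\lambda,u\rangle$ by at least $c\Lambda_0$. This disposes of the second condition.

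If $|U^\circ(w)|\ge\delta$, then $NA.w$ contains a point with $n_0=e$, $|U|=\delta$ and $\log|a|\in-\mathbb R_{\ge0}\varpi$. By compactness of the sphere, we need only consider the set $E$ of those $w$ for which this $U$ is close to a given $U^1$ of norm $\delta$.

Choose $\alpha$ of minimal height with $U^1_\alpha\ne0$, and let $V=\theta U^1_\alpha$. By (4.2), the derivative of $\langle\omega_j,u\rangle$ along $V$ is $2\operatorname{Im}\langle\omega_j,\operatorname{Ad}(n^{-1})V\rangle$. It vanishes identically if $\alpha(\omega_j)=0$. At $n=\exp(iU^1)$ it equals $2\alpha(\omega_j)|U^1_\alpha|^2$. So $\langle\lambda,u\rangle$ has derivative at least $c\Lambda_0$ whenever $n$ is near $\exp(iU^1)$.

Let $B$ consist of the points of $\Xi$ with $n$ in a small neighborhood of $\exp(iU^1)$ and $\log|a|$ within distance $1$ of $-\mathbb R_{\ge0}\varpi$. Then $F_B\ge c$ on $E$.

On sets of this form the numbers $a^{2\alpha}$, $\alpha\in\Sigma^+$, are bounded, and so is the right side of (4.2). For a small fixed $s$, the element $\exp(sV)$ therefore maps $B$ into a slightly larger set $B'$ of the same form. It changes $|a|^{2\rho}$ by a bounded factor and raises $\langle\lambda,u\rangle$ by at least $c\Lambda_0$. Invariance of $dg$ gives $\nu(B)\le Ce^{-c\Lambda_0}\nu(B')$.

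Finally, $F_{B'}$ is bounded. Indeed, the conditions $|U|\asymp\delta$ and $\log|a|\in\mathbb R\varpi+O(1)$ confine $a'$ to a set of bounded measure, and the condition on $n_0$ then does the same for $n'$. Now (4.1) gives $\mathbf p(E)\le Ce^{-c\Lambda_0}$. ∎

We use two standard consequences of the simple connectivity of $G_{\mathbb C}$.

- **(E1)** The elements $\exp(2iY)$, $Y\in\overline{\mathcal A}$, are separated by the characters of $G_{\mathbb C}$.
- **(E2)** The map $Y\mapsto\exp(iY)$ is injective on $\{Y\in\mathfrak p:\operatorname{spec}\operatorname{ad}Y\subset(-2\pi,2\pi)\}$.

For $w=g.o\in X_{\mathbb C}$, set $P=g\theta(g)^{-1}$ and $\mathcal Q(w)=P\bar P^{-1}$. Then $\mathcal Q(z_Y)=\exp(2iY)$, and $\mathcal Q(g.w)=g\mathcal Q(w)g^{-1}$ for $g\in G$.

**Lemma 4.2.** *Let $\mathcal U$ be a relatively compact neighborhood of $z_{Y_0}$ in $N_{\mathbb C}A_{\mathbb C}.o$. If $Y$ is close to $Y_0$ and $\Lambda_0$ is large, then $\Phi_\lambda(Y)\asymp\nu(\mathcal U)$.*

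*Proof.* The function $F_{\mathcal U}$ is bounded, and it is bounded below on $NA.\mathcal U'$ for a smaller neighborhood $\mathcal U'$. By (4.1) and Lemma 4.1, it suffices to show the following: for small $\delta$ and $Y$ near $Y_0$, every point $\exp(iU).z_u\in G.z_Y$ with $|U|<\delta$, $u\in\operatorname{co}(W.Y)$ and all $\alpha_i(u)>-\delta$ lies in $\mathcal U'$.

If not, a sequence of counterexamples converges to a point $z_u\ne z_{Y_0}$ with $u\in\overline{\mathcal A}$. Applying characters to $\mathcal Q$ contradicts (E1). ∎

### 4.2. A slice

The algebra $\mathfrak g_0$ with $Z=Y_0/\pi$ is of the type considered in Section 3. Indeed, $\Sigma_0$ has a basis consisting of the simple roots vanishing at $Y_0$, together with $-\beta$ if $\beta(Y_0)=\pi$. Write $\mathfrak g_0=\mathfrak h\oplus\mathfrak q$. Then $x=Y-Y_0\in\mathcal C^-$ and $\lambda\in\mathcal C^+$.

The stabilizer $H$ of $z_{Y_0}$ is given by $\theta(g)=e^{-iY_0}ge^{iY_0}$. It is $\theta$-stable with Lie algebra $\mathfrak h$. By (E2), $H\cap K=Z_K(Y_0)$, so each component of $H$ meets $Z_K(\mathfrak a)$. We may therefore use this group in the definition of $I$.

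Let $\mathfrak v=\mathfrak k\cap\mathfrak g_0^\perp$ and
$$\Psi(s,V,\xi)=s\exp(V)\exp(i\xi/2).z_{Y_0}\qquad(s\in NA,\ V\in\mathfrak v,\ \xi\in\mathfrak q).$$
By (4.2), at $z_{Y_0}$ the vector $E+\theta E$, $E\in\mathfrak g^\alpha$, gives $\dot n=(1-e^{i\alpha(Y_0)})E$. This has nonzero imaginary part for $\alpha\notin\Sigma_0$. The space $i\mathfrak q$ supplies $i\mathfrak a$ and the remaining directions in $i\mathfrak n$.

So $\Psi$ is a chart near $(e,0,0)$. Let $\mathcal U$ be the image of a product neighborhood defined by $s$ near $e$, $|V|<\delta$ and $|\xi|<\delta$. By (E2), the branch of $u$ on $\mathcal U$ with $u(z_{Y_0})=Y_0$ agrees on $\mathcal U\cap\Xi$ with the global one.

Suppose that $g.z_Y=\exp(i\xi/2).z_{Y_0}$ with $x$ and $\xi$ small. Applying $\mathcal Q$ gives
$$g\,e^{2ix}e^{2iY_0}g^{-1}=e^{2i\xi}e^{2iY_0}.$$
Let $F$ be the function equal to $\log(\zeta/\zeta_k)$ near each eigenvalue $\zeta_k$ of $\operatorname{Ad}(e^{2iY_0})$. Applying $F$ to the adjoint images of both sides yields $\xi=\operatorname{Ad}(g)x$. Hence $g\in H$.

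Thus the elements $g$ with $g.z_Y\in\mathcal U$ are exactly the products $s\exp(V)h$ with $s,V$ as above, $h\in H$ and $|h.x|<\delta$. The factorization is unique. Since $\mathfrak g=\mathfrak n\oplus\mathfrak a\oplus\mathfrak v\oplus\mathfrak h$, right $H$-invariance gives $dg\asymp ds\,dV\,dh$. Therefore
$$\nu(\mathcal U)\asymp\int_{|V|<\delta}\int_{|h.x|<\delta}e^{\langle\lambda,u(\Psi(e,V,h.x))\rangle}\,dh\,dV. \tag{4.3}$$

**Lemma 4.3.** *If $\delta$ is small, then for all dominant $\lambda$ and all $V$ and $\xi=h.x$ occurring in (4.3),*
$$\langle\lambda,Y-u(\Psi(e,V,\xi))\rangle\asymp f_\lambda(\xi)+\sum_{\alpha\in\Sigma^+\setminus\Sigma_0}\alpha(\lambda)|V_\alpha|^2 .$$

*Proof.* By linearity we may take $\lambda=\omega_j=:\omega$. Let $\mathfrak l$ be its centralizer. For all small $(V,\xi)\in\mathfrak v\times\mathfrak q$ consider the analytic function
$$r(V,\xi)=\langle\omega,u(\Psi(e,V,\xi))-Y_0-\xi\rangle .$$

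On $L_{\mathbb C}$, the function $\langle\omega,\log a\rangle$ is locally the logarithm of a character. So $r$ vanishes where $V^\perp=\xi^\perp=0$. Its normal derivatives vanish there too, by (4.2), since $n\in L_{\mathbb C}$ at such points.

For $V=\sum(E_\alpha+\theta E_\alpha)$, differentiating (4.2) once more gives
$$r(V,0)=-\sum\alpha(\omega)\sin\alpha(Y_0)\,|E_\alpha|^2+O(|V|^3).$$
The displayed quadratic form, which we call $-r_2(V^\perp)$, is negative definite in $V^\perp$. Taylor expansion in the normal variables now yields
$$\langle\omega,Y-u\rangle=f_\omega(\xi)+r_2(V^\perp)+O\big(\delta|V^\perp|^2+|V^\perp||\xi^\perp|+|\xi^\perp|^2\big).$$
By (3.4), $|\xi^\perp|^2\le C\delta f_\omega(\xi)$. So the error term is absorbed by the first two terms. ∎

### 4.3. Proof of Theorem 2.1

Fix $\delta$ as in Lemma 4.3, and insert that lemma into (4.3). The $V$-integral is comparable to $\prod_{\alpha\in\Sigma^+\setminus\Sigma_0}\alpha(\lambda)^{-m_\alpha/2}$.

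The $h$-integral is at most $I(x,c\lambda)$. It is at least $I(x,C\lambda)$ minus the contribution of $|h.x|\ge\delta$. For small $x$, (3.1) and (3.2) give $f_\lambda\ge\Lambda_0f_Z\ge c\Lambda_0$ on that set. Its contribution is thus at most $e^{-c\Lambda_0}I(x,C\lambda/2)$. By Theorem 3.1 this is at most $\frac12I(x,C\lambda)$ for large $\Lambda_0$. Hence
$$\Phi_\lambda(Y)\asymp e^{\langle\lambda,Y\rangle}\,\mathcal M(x,\lambda)\prod_{\alpha\in\Sigma^+\setminus\Sigma_0}\alpha(\lambda)^{-m_\alpha/2}.$$

We have $\sin\alpha(Y)\asymp|\alpha(x)|$ on $\Sigma_0^+$, and $\sin\alpha(Y)\asymp1$ on the other positive roots. Moreover, $\pi-\alpha(Y)=|\alpha(x)|$ if $\alpha(Y_0)=\pi$, and $\pi-\alpha(Y)\asymp1$ otherwise. So the two definitions of $\ell_\Delta$ differ by $O(1)$, and the theorem follows. ∎

## 5. Final remarks

**5.1. Comparison with [KO].** At an extreme point $Y_0$, the number $-\sigma_\Delta$ is the exponent $s_\eta$ of [KO, Table 4]. So that exponent is attained for every $G$ and every real $\lambda$.

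The logarithms agree as well, except for $\mathfrak{so}(2r,2r)$ at $\omega_{2r}$ and for $\mathfrak{so}(2r,q)$, $q>2r$, at $\omega_{2r}/2$, where $r\ge2$. In these cases Corollary 2.2 contains a factor $|\log\epsilon|$, which is absent from the table in the arXiv version of [KO]. For $D_4$ this factor is forced by triality.

For regular $\lambda$, the lower bound of [KO] has the right order of magnitude in the range $|\lambda|\asymp1/\epsilon$.

**5.2. Maaß forms.** An $L^2$-normalized Maaß form $f$ with real parameter $\lambda$ satisfies $\int_{\Gamma\backslash G}|f(g.z_Y)|^2dg=\Phi_\lambda(Y)$. Theorem 2.1 therefore gives its mean square on every $G$-orbit in $\Xi$.

**5.3. Complex parameters.** The integral formula for $\phi_\lambda$ in (2.1) continues analytically in $\lambda$. Hence $|\phi_\lambda|\le\phi_{\operatorname{Re}\lambda}$ on $\exp(i\mathcal A).o$. Our upper bound, with $\operatorname{Re}\lambda$ made dominant, thus holds for all $\lambda$, and in particular for every unitary spherical representation.

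The lower bound persists, with a constant depending on $\kappa$, as long as $|\langle\operatorname{Im}\lambda,\cdot\rangle|\le\kappa<\pi/2$ on $W.\mathcal A$. It fails for the trivial representation. We do not determine the growth for the remaining non-tempered representations.

## 6. Appendix: Proof of Theorem 3.1

We use induction on the semisimple rank. Both $I$ and $\mathcal M$ factor over simple ideals, so let $\mathfrak g$ be simple. We may assume $x,\lambda\neq0$. Let $\varpi^-\in\mathcal C^-$ be the mirror analogue of $\varpi$. Let $\|\lambda\|$ and $\|x\|$ be the largest values of the respective simple roots.

### 6.1. The regular case

**Lemma 6.1.** *The theorem holds for the pairs $(s\varpi^-,s'\varpi)$, $s,s'>0$.*

*Proof.* We may take $s'=1$. Put $f(h)=f_\varpi(h.\varpi^-)$. This function is proper and vanishes exactly on $Z_H(\mathfrak a)$, with nondegenerate transversal Hessian. For $s\ge1$, Laplace's method gives $I\asymp s^{-\sum m_\alpha/2}$.

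Let $s\le1$; the case $Z=0$ is then trivial. Since $\varpi-Z\in\overline{\mathcal C^+}$ and $\varpi^-+Z\in\overline{\mathcal C^-}$, (3.1) gives $f\ge D$. By (3.2) and its mirror image, $f\le C(1+D)$. So $I\asymp b(\log(1/s))$ by (2.2). ∎

This settles rank one. Assume from now on that the rank is at least two.

### 6.2. Projection to a Levi subalgebra

Fix $\omega=\omega_j$, with centralizer $\mathfrak l$, and let $H_{\mathfrak l}=Z_H(\omega)$. For $\xi=h.x$, the function $l\mapsto\langle\varpi,l.\xi\rangle$ attains its maximum on $H_{\mathfrak l}$.

At a maximum, the $\mathfrak l$-component $x'$ of $l.\xi$ commutes with $\varpi$, so $x'\in\mathfrak a$. Testing with the one-parameter groups $\exp s(E+\tau E)$, $E\in\mathfrak g^\alpha$, and using properness, we find $x'\in\mathcal C^-_{\mathfrak l}$. By (3.1) for $\mathfrak l$,
$$\langle\lambda,x'\rangle=\max_{l\in H_{\mathfrak l}}\langle\lambda,lh.x\rangle\qquad(\lambda\in\mathcal C^+). \tag{6.1}$$
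Thus $x'=x'(h)$ is a well-defined continuous function on $H_{\mathfrak l}\backslash H$, and
$$I(x,\lambda)=\int_{H_{\mathfrak l}\backslash H}e^{-\langle\lambda,x-x'\rangle}I_{\mathfrak l}(x',\lambda)\,d\dot h. \tag{6.2}$$

**Lemma 6.2.** *$|x-x'|\le C\langle\omega,x-x'\rangle$, with $C$ independent of $x$ and $h$.*

*Proof.* We claim that if $x'(h)\ne x$, then there is $h_1$ with
$$0<|x'(h_1)-x'(h)|\le C\langle\omega,x'(h_1)-x'(h)\rangle. \tag{6.3}$$
Choose the representative $h$ so that $\xi=h.x=x'+\xi^\perp$.

If $\xi^\perp\ne0$, take $h_1=\exp(sV)h$ with $V$ from (3.3) and $s>0$ small. Then $\langle\omega,x'\rangle$ grows by at least $cs|\xi^\perp|$, while the $\mathfrak l$-component of $\xi$ moves by at most $Cs|\xi^\perp|$. For regular $\lambda$, the maximizers in (6.1) accumulate as $s\to0$ in the stabilizer of $x'$, which lies in $K$. Applying (6.1) to a basis of regular $\lambda$, we see that $x'$ also moves by at most $Cs|\xi^\perp|$.

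If $\xi^\perp=0$, then $x'\in H.x\cap\mathfrak a=W_c.x$. As $x'\in\mathcal C^-_{\mathfrak l}$ and $x'\ne x$, the root $\alpha_j$ is compact and $\alpha_j(x')<0$. Choose $h_1$ with $h_1.x=s_{\alpha_j}x'$. Passing to the conjugate in $\mathcal C^-_{\mathfrak l}$ preserves the pairing with $\omega$ and does not increase the distance to $x'$. This proves (6.3).

Given $h_0$, consider the closed set of cosets satisfying
$$|x'(h)-x'(h_0)|\le C\langle\omega,x'(h)-x'(h_0)\rangle .$$
It is compact, since $f_\omega$ is proper on $H_{\mathfrak l}\backslash H$ by the mirror images of (3.1) and (3.2). Maximize $\langle\omega,x'\rangle$ on it. By (6.3) and the triangle inequality, $x'=x$ at the maximum. ∎

### 6.3. Descent

Let $\mathcal X$ be either $\mathbb R_{>0}\varpi^-$ or $\mathcal C^-$. In this subsection and the next we assume:

**(H)** The theorem holds for the pairs $(x,s\varpi)$ with $x\in\mathcal X$ and $s>0$.

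Let $x\in\mathcal X$ and $\Lambda=\|\lambda\|=\alpha_j(\lambda)$. Put
$$\lambda^*=\Lambda\varpi,\qquad R=1+\Lambda\langle\omega,x-x'\rangle,\qquad d\mathbf m=e^{-R/2}\,\frac{I_{\mathfrak l}(x',\lambda^*)}{\mathcal M(x,\lambda^*)}\,d\dot h .$$
By (3.1) and Lemma 6.2,
$$|x-x'|\le CR/\Lambda,\qquad R-1\le\langle\lambda,x-x'\rangle\le CR,$$
and the same holds for $\lambda^*$. Apply (6.2) and (H) to $\lambda^*$ and to $\epsilon\lambda^*$, with $\epsilon$ a small constant. Since $I_{\mathfrak l}(x',\lambda^*)\le I_{\mathfrak l}(x',\epsilon\lambda^*)$, we obtain
$$1\lesssim\int d\mathbf m\le\int e^{R/4}\,d\mathbf m\lesssim1. \tag{6.4}$$

If $\mathfrak l$ has no noncompact roots, put $\kappa=\kappa_0=1$. Otherwise let $\mathfrak s$ be the simple ideal of $\mathfrak l$ containing them, and let $\gamma$ be its highest root. With $\alpha$ ranging over the noncompact positive roots of $\mathfrak s$, put
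$$\Delta'=\{\alpha:|\alpha(x')|\le1/\Lambda\},\qquad\mu=\min_\alpha\big|\log(\Lambda|\alpha(x')|)\big| .$$
Let $d'=d_{\Delta'}$ if $\Delta'$ is a block, and $d'=0$ otherwise. Define
$$\kappa_0=(1+\mu)^{-d'},\qquad\kappa=\Big(1+\min\Big\{\mu,\log_+\frac\Lambda{\gamma(\lambda)}\Big\}\Big)^{-d'} .$$
Then $\kappa_0\le\kappa\le1$. Both $\mathbf m$ and $\kappa_0$ depend on $\lambda$ only through $\Lambda$ and $j$.

**Lemma 6.3.** *We have*
$$c\int e^{-CR}\kappa\,d\mathbf m\le\frac{I(x,\lambda)}{\mathcal M(x,\lambda)}\le C\int\kappa\,d\mathbf m .$$

*Proof.* By (6.2) and the induction hypothesis, it suffices to show that
$$\frac{\mathcal M_{\mathfrak l}(x',\lambda)}{\mathcal M_{\mathfrak l}(x',\lambda^*)}=(2R)^{O(1)}\,\kappa\,\frac{\mathcal M(x,\lambda)}{\mathcal M(x,\lambda^*)}. \tag{6.5}$$
For roots outside $\mathfrak l$ we have $\alpha(\lambda)\asymp\alpha(\lambda^*)$. For roots of $\mathfrak l$, replacing $x$ by $x'$ changes $1+|\alpha(x)|\alpha(\lambda)$ and $1+|\alpha(x)|\alpha(\lambda^*)$ by a factor $(2R)^{O(1)}$. This accounts for the products over roots.

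Split $\ell_\Delta=\ell_\Delta^-+\ell_\Delta^+$ according as $t<1/\Lambda$ or $t>1/\Lambda$. For both $\mathfrak g$ and $\mathfrak l$, the length attached to $\lambda^*$ is $\ell_\Delta^-+O(1)$. Moreover,
$$b_\Delta(\ell^-+\ell^+)\asymp b_\Delta(\ell^-)\,b_\Delta(\ell^+)\,(1+\min\{\ell^-,\ell^+\})^{-d_\Delta}. \tag{6.6}$$
For $t>1/\Lambda$ only roots of $\mathfrak l$ occur, and the lengths $\ell^+_\Delta$ for $x$ and for $x'$ differ by $O(\log2R)$. It remains to evaluate the last factor in (6.6).

For $\mathfrak g$, a nonempty set occurring at $t<c/\Lambda$ contains the highest root $\beta$, which is not a root of $\mathfrak l$. So $\min\{\ell^-_\Delta,\ell^+_\Delta\}=O(1)$ for every block.

For $\mathfrak l$, a nonempty set occurring at $t<c/\Lambda$ contains $\gamma$. A block $\Delta\ni\gamma$ occurs at $t$ precisely when $t\le1/\gamma(\lambda)$ and $\{\alpha:|\alpha(x')|\le t\}=\Delta$. The latter set increases with $t$, so only $\Delta'$ can have both lengths large. For it,
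$$\min\{\ell^-,\ell^+\}=\min\{\mu,\log_+(\Lambda/\gamma(\lambda))\}+O(1).$$
This proves (6.5). ∎

Lemma 6.3 and (6.4) give the upper bound $I\lesssim\mathcal M$. They also give the lower bound as soon as
$$\int\kappa_0\,d\mathbf m\gtrsim1, \tag{6.7}$$
because (6.4) allows us to discard the set where $R$ exceeds a large constant.

### 6.4. The logarithms

**Lemma 6.4.** *Inequality (6.7) holds in each of the following cases:*

*(a) $\Lambda|\beta(x)|\ge1$;*

*(b) $\Lambda\|x\|\le T$, with a constant depending on $T$.*

*Proof.* We may assume that $\mathfrak s$ is present.

(a) A noncompact positive root $\alpha$ is $W_c$-conjugate to a noncompact root $\alpha'\in\overline{\mathcal C^+}$. By (3.1), $\alpha(x')\le\alpha'(x)\le\beta(x)\le-1/\Lambda$. Thus $\Delta'=\emptyset$ or $\mu=0$, and $\kappa_0=1$.

(b) Rescale so that $\Lambda=1$. By (6.4) we may restrict attention to bounded $R$, hence to bounded $x'$. If the $\mathfrak s$-component $x'_{\mathfrak s}$ is not small, then $\mu$ is bounded. If it is small, then $\Delta'$ consists of all noncompact positive roots of $\mathfrak s$.

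So we are done if $d=0$ for $\mathfrak s$. Otherwise the long roots have multiplicity one, and it suffices to show that $\mathbf m\{|x'_{\mathfrak s}|\ge c\}\ge c$ for some $c>0$.

Suppose that this fails along a sequence $x_k\in\mathcal X$ with $\|x_k\|\le T$. Let $P_k$ be the probability measure on $H.x_k$ proportional to $e^{-f_\varpi}dh$. The measure it induces on $H_{\mathfrak l}\backslash H$ is at most $C\mathbf m$. Hence the polynomial
$$\psi(\xi)=\langle\xi_{\mathfrak s},\xi_{\mathfrak s}\rangle=|x'_{\mathfrak s}|^2$$
tends to $0$ in $P_k$-probability.

By (H), $\int e^{f_\varpi/2}dP_k$ is bounded. By (3.2) we may therefore assume that $P_k$ converges to a probability measure $P$.

We have $P\ne\delta_0$. If $x_k\not\to0$, this follows from $|\xi|^2\ge\langle\xi,\xi\rangle=|x_k|^2$. If $x_k\to0$, then (H) gives
$$\limsup_k\int e^{-(s-1)f_\varpi}dP_k\le Cs^{-\sigma}\qquad(s\geq1),$$
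and $\sigma>0$ since the rank is at least two.

The Radon measure $e^{-\langle\varpi,\xi\rangle}P$ is $H$-invariant and is carried by $\{\psi=0\}$. It is therefore carried by the closed invariant cone
$$\mathcal Z=\{\xi\in\overline{H.\mathcal C^-}:\psi(H.\xi)=0\}.$$
We show that this forces $P=\delta_0$, a contradiction.

*Case 1: $\Sigma$ is not of type $C_l$.* The root $\alpha=s_{\alpha_j}\gamma$ is long and noncompact, and it is not a root of $\mathfrak l$. It is not orthogonal to $\mathfrak s$. Indeed, if $\alpha_j$ is long, then $\langle\alpha,\gamma\rangle>0$. Otherwise $\Sigma=B_l$ with $l\ge3$, and $\alpha=e_1+e_l$ is not orthogonal to $e_1-e_2$.

Take an $\mathfrak{sl}_2$-triple $(\alpha^\vee,E,-\theta E)$ and put $y=E-\theta E\in\mathfrak h$. The extreme eigenvalues $\pm2$ of $\operatorname{ad}y$ are simple, with eigenvectors $\xi^\pm=\alpha^\vee\mp(E+\theta E)$.

Let $0\ne\xi\in\mathcal Z$. By (3.2), $\langle Z,\xi\rangle\ne0$. Since $Z$ is proportional to the $W_c$-average of $\alpha$, we may conjugate $\xi$ so that $\langle\alpha^\vee,\xi\rangle\ne0$. Then $e^{-2|s|}\exp(sy).\xi$ tends to a nonzero multiple of $\xi^+$ or $\xi^-$, as $s\to+\infty$ or $s\to-\infty$. But $\psi(\xi^\pm)=|\alpha^\vee_{\mathfrak s}|^2\ne0$. So $\mathcal Z=\{0\}$.

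*Case 2: $\Sigma$ is of type $C_l$, $l\geq2$.* Since $m=1$, the pair $(\mathfrak g,\mathfrak h)$ is of Cayley type. We use its standard description [HO], [FK]:

- $\mathfrak q=J\oplus J$ for a simple Euclidean Jordan algebra $J$, with Jordan frame $c_1,\dots,c_l$ and closed symmetric cone $J_+$;
- $\overline{H.\mathcal C^-}=-(J_+\times J_+)$;
- $H$ contains the maps $(p,p')\mapsto(sp,s^{-1}p')$, $s>0$, and the diagonal action of $\operatorname{Aut}(J)_e$, which is transitive on Jordan frames;
- $\psi(p,p')=c\,(\Pi p\,|\,\Pi p')$, where $\Pi$ is the Peirce projection onto the subalgebra with unit $c_{j+1}+\dots+c_l$, and $\Pi J_+\subset J_+$.

Suppose that $-(p,p')\in\mathcal Z$ with $p,p'\ne0$. Spectral decomposition and positivity give primitive idempotents $e,e'$ such that $(\Pi ke\,|\,\Pi ke')=0$ for all $k\in\operatorname{Aut}(J)_e$. Taking $ke=c_l$ shows that $e\perp e'$.

We can then choose $k$ so that $ke$ and $ke'$ are $\frac12(c_1+c_l\pm w)$, with $w$ in the Peirce space $J_{1l}$. Both project to $c_l/2$, which is impossible.

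Hence $\mathcal Z\subset(J\oplus0)\cup(0\oplus J)$. On these two subspaces $H$ contains all positive dilations. A dilation-invariant measure that is finite near $0$ is concentrated at $0$. So $P=\delta_0$ in this case too. ∎

### 6.5. Conclusion

First take $\mathcal X=\mathbb R_{>0}\varpi^-$. Hypothesis (H) is Lemma 6.1. Since $|\beta(x)|=\|x\|$ on this ray, either case (a) of Lemma 6.4 applies, or case (b) applies with $T=1$. So the theorem holds for the pairs $(s\varpi^-,\lambda)$ with arbitrary $\lambda$.

The mirror image of this statement is (H) for $\mathcal X=\mathcal C^-$. The upper bound follows for all pairs, and so does the lower bound if $Z=0$.

Let $Z\ne0$, and let $\alpha_\circ$ be the noncompact simple root. The mirror image of Lemma 6.4(a) gives
$$I(x,\lambda)\ge c_0\,\mathcal M(x,\lambda)\qquad\text{whenever }\ \|x\|\,\alpha_\circ(\lambda)\ge1. \tag{6.8}$$

It remains to prove (6.7) for arbitrary $x$, $\Lambda$ and $j$. For $T>1$, define $\lambda_T$ by $\alpha_j(\lambda_T)=\Lambda$ and $\alpha_i(\lambda_T)=\Lambda/T$ for $i\ne j$. For this parameter, $\kappa\le\kappa_0+C(1+\log T)^{-1}$.

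If $\Lambda\|x\|\ge T$, then (6.8) applies to $\lambda_T$. Lemma 6.3 and (6.4) give
$$c_0\le C\int\kappa_0\,d\mathbf m+\frac C{1+\log T},$$
with $c_0$ and $C$ independent of $T$. Fix $T$ so large that the last term is at most $c_0/2$. This proves (6.7) for $\Lambda\|x\|\ge T$, and Lemma 6.4(b) proves it for $\Lambda\|x\|\le T$. Theorem 3.1 follows. ∎
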